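\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{openquestion}[theorem]{Open Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The Arnold conjecture for $b^m$-symplectic manifolds]{The Arnold conjecture for $b^m$-symplectic manifolds of any order and dimension}
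\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the homological Arnold conjecture on every closed $b^m$-symplectic manifold. Cut the manifold along its critical set and let $W$ be one of the pieces. Then a non-degenerate $b^m$-Hamiltonian has at least $\dim H_*(W,\partial_-W;\F)$ contractible $1$-periodic orbits in $W$. Here $\F$ is any field, and $\partial_-W$ is the part of the boundary where the time average of the Hamiltonian tends to $-\infty$. There is no condition on the parity of $m$, on the dimension or on the critical set, and the Hamiltonian need not be admissible. The bound is attained whenever the pairs $(W,\partial_-W)$ carry perfect Morse functions.
\end{abstract}
\maketitle

\section{Introduction}

A $b^m$-symplectic form on a manifold $M$ is a symplectic form with a pole of order $m$ along a hypersurface $Z$, called the critical set \cite{GMP,Scott}. Such forms occur in Poisson geometry and in celestial mechanics. Their natural Hamiltonians, the $b^m$-Hamiltonians, may be unbounded near $Z$, but they generate smooth flows on $M$ which preserve $Z$.

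On a closed symplectic manifold, the homological Arnold conjecture says that a non-degenerate Hamiltonian has at least as many $1$-periodic orbits as the total Betti number. Following the work of Floer \cite{Floer}, it is now known over every field \cite{FO,LT,AB,BX1}. The stronger form, with the Morse number in place of the total Betti number, has recently been disproved \cite{OAI}.

The singular version of the problem was first studied by Brugu\'es, Miranda and Oms \cite{BMO}; see also \cite{Brugues}. They work with \emph{admissible} Hamiltonians, which near $Z$ are linear in the normal direction, invariant under the Reeb flow, and free of $1$-periodic orbits. Their main theorem gives $\dim H_*(M;\Z_2)$ orbits when $m$ is even and either the graph of $(M,Z)$ is acyclic or the Hamiltonian is unimodular. On orientable surfaces they obtain, for every $m$, the sharp bound $\sum_v(2g_v+|\deg v-2|)$. The sum runs over the components of $M\setminus Z$, and $g_v$ and $\deg v$ are the genus and the number of ends. For odd $m$ in higher dimensions their results require $Z$ to consist of trivial mapping tori. They ask whether the bound for surfaces extends to higher dimensions, and whether admissibility can be relaxed \cite[Section 7]{BMO}. To our knowledge these are the best results available.

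In this article we remove all of these hypotheses. Cutting $M$ along $Z$ produces compact connected manifolds with boundary $W_v$, one for each component $v$ of $M\setminus Z$. Near a boundary component $Y$ of $W_v$, with $z$ a defining function of $Z$, put
\begin{equation}\label{eq:r}
r=-\log|z|\quad\text{if } m=1,\qquad r=\frac{1}{(m-1)|z|^{m-1}}\quad\text{if } m>1 .
\end{equation}
A $b^m$-Hamiltonian satisfies $H_t=k_Y(t)\,r+o(r)$ as $r\to\infty$. We call
\[K_Y=\int_0^1k_Y(t)\,dt\]
its \emph{slope} at $Y$. We write $\partial_+W_v$ and $\partial_-W_v$ for the unions of the boundary components of positive and of negative slope. Let $\cP(H)$ be the set of $1$-periodic orbits in $M$. We say that $H$ is \emph{non-degenerate} if $1$ is not an eigenvalue of the linearized time-one map at any of them.

\begin{thm}[Arnold conjecture for $b^m$-symplectic manifolds]\label{thmA}
Let $(M,Z,\omega)$ be a closed $b^m$-symplectic manifold, $m\geq1$, and let $H$ be a non-degenerate $b^m$-Hamiltonian. Then no $1$-periodic orbit meets $Z$, and no slope is zero. For every field $\F$ and every $v$, the interior of $W_v$ contains at least $\dim H_*(W_v,\partial_-W_v;\F)$ orbits of period $1$ which are contractible in $W_v$. In particular,
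\[\#\cP(H)\ \geq\ \sum_v\dim H_*(W_v,\partial_-W_v;\F).\]
\end{thm}

Recall that the graph of $(M,Z)$ has a vertex for each $v$ and an edge for each component of $Z$. For odd $m$, the slopes on the two sides of a component of $Z$ are equal, so their signs give a decomposition $Z=Z_+\sqcup Z_-$. For even $m$ they are opposite, and we direct each edge from its positive side to its negative side.

\begin{thm}\label{thmB}
Under the hypotheses of Theorem \ref{thmA} the following hold.
\begin{enumerate}
\item We have $\#\cP(H)\geq\sum_v\min_A\dim H_*(W_v,A;\F)$, where $A$ runs over the unions of boundary components of $W_v$. On a surface this bound equals $\sum_v(2g_v+|\deg v-2|)$.
\item If $m$ is even and the graph has no directed cycle, then $\#\cP(H)\geq\dim H_*(M;\F)$. This applies when the graph is acyclic and when $H$ is unimodular.
\item If $m$ is odd, then
\[\#\cP(H)\geq\dim H_*(M\setminus Z_+,Z_-;\F)\geq\dim H_*(M;\F)-\dim H_*(Z;\F).\]
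\end{enumerate}
\end{thm}

Part (1) depends only on the topology of $(M,Z)$, and it extends the surface theorem of \cite{BMO} to all dimensions. Part (2) contains the main theorem of \cite{BMO}. The next result shows that the relative groups in Theorem \ref{thmA} are the right ones.

\begin{thm}\label{thmC}
Assign signs to the boundary components of the $W_v$, equal on the two sides of each component of $Z$ if $m$ is odd and opposite if $m$ is even. Suppose that each cobordism $(W_v;\partial_-W_v,\partial_+W_v)$ has a Morse function with $c_v$ critical points. Then some non-degenerate $b^m$-Hamiltonian has slopes of the given signs and exactly $\sum_vc_v$ orbits of period $1$. In particular, Theorem \ref{thmA} is sharp whenever these Morse functions can be chosen perfect over $\F$.
\end{thm}

Two difficulties have to be overcome. The first is that for odd $m$ the desingularization of \cite{GMW}, on which \cite{BMO} relies, does not give a symplectic form. Instead we embed the product of each piece with a small ball in a closed symplectic manifold of higher dimension, by Gromov's $h$-principle. The maximum principle of \cite[Section 6]{BMO} then isolates a local Floer complex.

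The second difficulty is that the slopes may be large, and then there is no reason for the local Floer homology to be the homology of the pair. We bound its rank from below by viewing a Hamiltonian of large slope as a $p^j$-th iterate of one of small slope, and applying a Smith inequality. This inequality originates with Seidel \cite{Seidel} and Shelukhin--Zhao \cite{ShZ}. Its quantitative form is due to Shelukhin \cite{Sh} and, on general closed manifolds, to Bai, Shelukhin, Wilkins and Xu \cite{BSWX}. A related use of it for Reeb flows appears in \cite{CGG}.

Our analytic input is the integral Floer theory of Bai and Xu \cite{BX2}, which we apply only to closed symplectic manifolds. Besides the statements of their theorems we use the form of their construction, in order to restrict it to open and closed subsets of the moduli spaces. Both are recalled in Section \ref{sec:floerprel}.

\subsection*{Organization of the paper}
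Section \ref{sec:prel} contains the background. In Section \ref{sec:dyn} we study the flow near $Z$ and reduce the problem to one on a compact manifold with cosymplectic boundary. Section \ref{sec:embed} gives the embedding in a closed manifold, and Section \ref{sec:local} the local Floer complex. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:arnold}, and Section \ref{sec:final} lists two open questions. The appendices contain the proofs of Theorem \ref{thmC} and of an algebraic lemma.

\section{Preliminaries}\label{sec:prel}

Hamiltonians are $1$-periodic in time, and $\iota_{X_H}\omega=-dH$. The $q$-th iterate of $H$ is $H^{(q)}_t=qH_{qt}$.

\subsection{Complexes over the Novikov ring}

For a field $\Bbbk$ let
\[\cO_\Bbbk=\Big\{\sum_i a_iT^{\lambda_i}\ \Big|\ a_i\in\Bbbk,\ 0\leq\lambda_i\to\infty\Big\}.\]
This is a valuation ring. We denote its maximal ideal by $\fm$ and its field of fractions by $\Lambda$. A \emph{complex} will be a $\Z/2$-graded complex of finitely generated free $\cO_\Bbbk$-modules. By Smith normal form, a complex $C$ is a direct sum of $h(C)=\dim H(C\otimes\Lambda)$ complexes of rank one and of complexes $x_i\mapsto T^{\ell_i}y_i$ of rank two, with $\ell_i\geq0$. For $E>0$ put
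\[\mu_E(C)=h(C)+2\sum_i\min(\ell_i/E,1).\]

Fix a prime $p$ and let $\K=\F_p((U))$. For a complex $C$ over $\cO_{\F_p}$, let $\sigma$ be the cyclic permutation of $C^{\otimes p}$, with Koszul signs. The \emph{Tate complex} $\widehat T(C)$ is $(C^{\otimes p}\oplus C^{\otimes p}\theta)\otimes\cO_\K$ with the differential
\[x\mapsto dx+(1-\sigma)x\,\theta,\qquad x\theta\mapsto-(dx)\theta+U(1+\sigma+\dots+\sigma^{p-1})x .\]
We call a complex over $\cO_\K$ a \emph{deformation} of two complexes $C_1,C_2$ over $\cO_{\F_p}$ if the following holds in some basis. The matrix of its differential involves no negative power of $U$, and modulo $U$ it is block triangular, with the differentials of $C_1$ and $C_2$, up to sign, as diagonal blocks.

\begin{lemma}\label{lem:alg}
Let $(C,d)$ be a complex and $E>0$.
\begin{enumerate}
\item We have $\mu_E(C)\to h(C)$ as $E\to\infty$. If $H(C')$ is isomorphic to a direct summand of $H(C)$, then $\mu_E(C')\leq\mu_E(C)$.
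\item A chain map is a quasi-isomorphism if and only if it is one modulo $\fm$.
\item If $d=d_0+T^Ed_1$ for matrices $d_0,d_1$ over $\cO_\Bbbk$, then $\mu_E(C)\geq\rk C-2\rk d_0$.
\item If $\widehat C$ is a deformation of $C_1,C_2$, then $\mu_E(\widehat C)\leq\mu_E(C_1)+\mu_E(C_2)$.
\item If $\Bbbk=\F_p$, then $\mu_{pE}(\widehat T(C))=2\mu_E(C)$.
\end{enumerate}
\end{lemma}

This is a variant of the algebra in \cite{Sh}. We prove it in Appendix \ref{app:alg}.

\subsection{Floer theory on closed manifolds}\label{sec:floerprel}

Let $X$ be a closed, simply connected symplectic manifold, and let $J$ be a compatible almost complex structure, independent of time. All the equations that we use have the form
\begin{equation}\label{eq:floer}
(du-X_H\otimes\gamma)^{0,1}=0,\qquad u:S\to X,
\end{equation}
where $S$ is a punctured Riemann surface, $\gamma$ is a \emph{closed} $1$-form on $S$, and $H$ depends on the point of $S$. For differentials, continuation maps and their homotopies, $S=\R\times S^1$ and $\gamma=dt$. For the pants product, $S$ is the $p$-fold cyclic cover of $\R\times S^1$ branched at one point, and both $H$ and $\gamma=dt$ are pulled back to it.

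Moduli spaces are compactified by adding broken solutions and trees of $J$-holomorphic spheres, and their points are called \emph{stable solutions}. Each solution is counted with the weight $T^E$, where $E$ is its topological energy. This amounts to rescaling the generators of \cite{BX2} by their actions. For $p=2$ we regard the equivariant parameter of \cite{BX2} as a square root of $U$.

\begin{theorem}[Bai--Xu {\cite[Theorems A, B, I, J and M]{BX2}}]\label{thm:BX}
Let $H$ and $H'$ be non-degenerate Hamiltonians on $X$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item After auxiliary choices, the count of Floer cylinders defines a complex $CF(H)$ over $\cO_{\F_p}$, freely generated by the $1$-periodic orbits of $H$.
\item A homotopy from $H$ to $H'$ defines a continuation map $CF(H)\otimes\Lambda\to CF(H')\otimes\Lambda$, which is independent of choices up to chain homotopy. A composition of continuation maps is chain homotopic to a continuation map. For a constant homotopy, and any auxiliary choices at its two ends, the map is defined over $\cO_{\F_p}$ and is an isomorphism modulo $\fm$.
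\item If $H^{(p)}$ is non-degenerate, the count of its Floer cylinders coupled to gradient lines in a model of $B\Z/p$ defines a complex $\widehat{CF}(H^{(p)})$ over $\cO_\K$. It is a deformation of two Floer complexes of $H^{(p)}$, which come from the constant gradient lines.
\item In the situation of \textup{(F3)}, the equivariant pants product is a chain map
\[P:\widehat T(CF(H))\longrightarrow\widehat{CF}(H^{(p)})\]
over $\cO_\K$, and it is a quasi-isomorphism modulo $\fm$.
\end{enumerate}
\end{theorem}

Reduction modulo $\fm$ keeps only the solutions of zero energy. In (F2) these are the trivial cylinders. In (F4) they are the maps that factor through one orbit of $H$, and the last assertion is the local computation of \cite{Seidel,ShZ}; see also \cite[Theorem 2.19]{BSWX}.

The construction in \cite{BX2} has a geometric step and an abstract step.
\begin{enumerate}[label=(C\arabic*)]
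\item Each compactified moduli space is presented as the zero set of a section of a bundle over an orbifold with corners, its \emph{chart}. The charts are oriented and normally complex. Their points are solutions of a perturbed equation, so each point has an underlying map to $X$. Up to stabilization and shrinking around the zero set, a boundary face of a chart is the product of the charts of the corresponding pieces.
\item For any system of charts with this structure and with compact zero sets, the sections admit compatible Fukaya--Ono--Parker perturbations, which are chosen inductively. The counts of the zeros with trivial isotropy satisfy the identities dictated by the boundary faces. This is carried out for abstract flow categories, their multimodules and homotopies. A regular zero-dimensional moduli space without boundary strata or isotropy contributes its usual signed count.
\end{enumerate}

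\subsection{The ends of a $b^m$-symplectic manifold}

Let $M$ be closed of dimension $2n$. Fix a tubular neighbourhood $(-\varepsilon,\varepsilon)\times Z$ of the closed hypersurface $Z$, with first coordinate $z$. A \emph{$b^m$-form} is a form on $M\setminus Z$ which near $Z$ can be written as $z^{-m}dz\wedge\eta_1+\eta_2$, with $\eta_1,\eta_2$ smooth. A \emph{$b^m$-symplectic form} is a closed $b^m$-form of degree two which is non-degenerate on the bundle spanned near $Z$ by $z^m\partial_z$ and the vector fields of $Z$, and equal to $TM$ away from $Z$.

A \emph{$b^m$-Hamiltonian} is a smooth function $H$ on $S^1\times(M\setminus Z)$ such that $dH_t$ is a smooth family of $b^m$-forms. This includes all the admissible Hamiltonians of \cite{BMO}. The vector field $X_{H_t}$ extends smoothly to $M$ and is tangent to $Z$.

A pair $(\alpha,\beta)$ of closed forms of degrees $1$ and $2$ on a manifold of dimension $2n-1$ is \emph{cosymplectic} if $\alpha\wedge\beta^{n-1}$ vanishes nowhere. Its Reeb field $R$ is defined by $\alpha(R)=1$ and $\iota_R\beta=0$.

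The coordinate \eqref{eq:r} identifies the end of $M\setminus Z$ at a boundary component $Y$ with $[r_0,\infty)\times Y$. We give the end a product metric $dr^2+g_Y$.

\begin{lemma}\label{lem:ends}
On the end at $Y$ we have
\[\omega=dr\wedge\alpha_r+\beta+d\lambda,\qquad H_t=P_t(r)+h_t+e_t ,\]
where $\alpha_r$ and $\beta$ are closed forms on $Y$, and $h_t\in C^\infty(Y)$. As $r\to\infty$ we have, uniformly, $\alpha_r\to\alpha$ with $(\alpha,\beta)$ cosymplectic, $\partial_rP_t\to k(t)$ for a smooth function $k$, and $\lambda,d\lambda,e_t,de_t\to0$.
\end{lemma}

\begin{proof}
We may assume that $z>0$ on the end, so that $dr=-z^{-m}dz$. A Taylor expansion in $z$ gives the Laurent series of \cite{Scott},
\[\omega=\sum_{i=1}^m z^{-i}dz\wedge a_i+\eta ,\]
with $a_i\in\Omega^1(Y)$ and $\eta$ smooth up to $z=0$. Since $\omega$ is closed, so are the $a_i$ and $\eta$. Put $\alpha_r=-\sum_i z^{m-i}a_i$ and $\beta=\eta|_Y$. Integration along $\partial_z$ gives $\eta=\beta+d\lambda$, where $\lambda$ is $z$ times a smooth form. Since $|dz|=z^m$ in the product metric, $\lambda$ and $d\lambda$ tend to zero. Non-degeneracy of $\omega$ along $Z$ means that $\alpha\wedge\beta^{n-1}$ vanishes nowhere, for $\alpha=-a_m$.

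The same expansion writes $dH_t$ as $\sum_i c_i(t)z^{-i}dz$ plus the differential of a function that is smooth up to $z=0$. Let $h_t$ be the restriction of that function to $Y$, let $e_t$ be the remainder, and put $k=-c_m$.
\end{proof}

\section{Dynamics near the critical set}\label{sec:dyn}

Let $H$ be a non-degenerate $b^m$-Hamiltonian, and keep the notation of Lemma \ref{lem:ends}. For the form $dr\wedge\alpha+\beta$ and any function $G$ on $\R\times Y$, Hamilton's equation gives
\begin{equation}\label{eq:ham}
\alpha(X_G)=\partial_rG,\qquad dr(X_G)=-RG .
\end{equation}
The Hamiltonian vector field of $k(t)r+h_t$ is
\[X_t^\infty=\xi_t-(Rh_t)\,\partial_r,\qquad \xi_t=k(t)R+X^\beta_{h_t},\]
where $X^\beta_{h_t}$ is the Hamiltonian vector field of $h_t$ on the symplectic leaves tangent to $\ker\alpha$. By Lemma \ref{lem:ends}, $|X_{H_t}-X_t^\infty|\to0$ as $r\to\infty$. Hence $\xi_t$ is the restriction of $X_{H_t}$ to $Y$.

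\begin{proposition}\label{prop:onZ}
There is $\delta>0$ such that no loop $y:S^1\to Y$ satisfies $|\dot y-\xi_t(y)|\leq\delta$ for all $t$. In particular, there is no $1$-periodic orbit on $Z$. Moreover, $K_Y\neq0$.
\end{proposition}

\begin{proof}
The function $\alpha(\xi_t)=k(t)$ is constant on $Y$, so the flow of $\xi_t$ preserves $\alpha$. At a fixed point $y$ of the time-one map, the non-zero covector $\alpha_y$ is therefore invariant, and $1$ is an eigenvalue. Since $H$ is non-degenerate, there is no such point. The existence of $\delta$ follows from the Arzel\`a--Ascoli theorem.

Suppose that $K_Y=0$. Choose a closed form $\alpha'$ with rational class, so close to $\alpha$ that $(\alpha',\beta)$ is cosymplectic and the vector field $\xi'_t$, defined with $\alpha'$ in place of $\alpha$, is $\delta$-close to $\xi_t$. The leaves of $\ker\alpha'$ are closed symplectic manifolds. Let $\psi^s$ be the Reeb flow of $(\alpha',\beta)$, which preserves both forms. Put $\kappa(t)=\int_0^tk$, which is periodic in $t$. On any leaf the Hamiltonian $h_t\circ\psi^{\kappa(t)}$ has a $1$-periodic orbit $y(t)$, by \cite{FO,LT}. Then $\psi^{\kappa(t)}(y(t))$ is a $1$-periodic orbit of $\xi'_t$, which contradicts the choice of $\delta$.
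\end{proof}

\begin{remark}
A $1$-periodic orbit on $Y$ forces $K_Y$ to lie in the countable group of periods of $\alpha$. So a generic $b^m$-Hamiltonian has no such orbit, and non-degeneracy is a generic condition.
\end{remark}

\begin{definition}\label{def:flat}
A compact symplectic manifold $(W,\omega)$ has \emph{flat boundary} if each boundary component $Y$ has a collar $[0,1]\times Y$, with $Y=\{r=1\}$, on which $\omega=dr\wedge\alpha_Y+\beta_Y$ for a cosymplectic pair $(\alpha_Y,\beta_Y)$. Let $\Gamma_Y\subset\R$ be the group of periods of $\alpha_Y$. A Hamiltonian $G$ on $W$ is \emph{linear}, with slopes $K_Y$, if $dG_t=K_Y\,dr$ on each collar and $K_Y\notin\Gamma_Y$.
\end{definition}

The slopes of a linear Hamiltonian are non-zero, and their signs define $\partial_\pm W$. By \eqref{eq:ham}, no $1$-periodic orbit meets a collar.

\begin{proposition}\label{prop:reduction}
For each $v$ there are a compact domain $W$ in the interior of $W_v$, obtained by removing a collar, a symplectic form on $W$ with flat boundary, and a non-degenerate linear Hamiltonian $G$ on $W$ with the following properties. The slopes of $G$ have the same signs as those of $H$, and every $1$-periodic orbit of $G$ is one of $H$.
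\end{proposition}

\begin{proof}
We modify $(\omega,H)$ on each end in three steps, none of which creates a $1$-periodic orbit. Let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

\emph{Step 1: a product end.} Choose a closed form $\alpha'$ close to $\alpha$ with rational class. Its group of periods $\Gamma$ is discrete. Add a small constant to $k$ to obtain $k'$ such that $K'=\int_0^1k'$ has the sign of $K_Y$ and does not lie in $\Gamma$. For large $\rho$ let $\chi_\rho(r)=\chi(r-\rho)$, and define
\begin{align*}
\omega'&=dr\wedge\big(\chi_\rho\alpha_r+(1-\chi_\rho)\alpha'\big)+\beta+d(\chi_\rho\lambda),\\
H'_t&=Q_t(r)+h_t+\chi_\rho e_t .
\end{align*}
Here $Q_t=P_t$ for $r\leq\rho$, and $\partial_rQ_t=\chi_\rho\,\partial_rP_t+(1-\chi_\rho)k'(t)$. The form $\omega'$ is closed, and $(\omega',H')=(\omega,H)$ for $r\leq\rho$.

Take $(\alpha',k')$ close enough to $(\alpha,k)$, and $\rho$ large enough. By Lemma \ref{lem:ends}, $\omega'$ is then symplectic and $|X_{H'_t}-X^\infty_t|\leq\delta$ on $\{r\geq\rho/2\}$. In this region $|\dot r|$ is bounded independently of $\rho$. So, for large $\rho$, a $1$-periodic orbit that meets $\{r\geq\rho\}$ stays in $\{r\geq\rho/2\}$. Its projection to $Y$ would contradict Proposition \ref{prop:onZ}.

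For $r\geq\rho+1$ we now have $\omega'=dr\wedge\alpha'+\beta$ and $H'_t=k'(t)r+g_t$, with $g_t\in C^\infty(Y)$. By \eqref{eq:ham}, a $1$-periodic orbit $x$ of any Hamiltonian $G$ which stays in this region satisfies
\begin{equation}\label{eq:period}
\int_0^1\partial_rG_t(x(t))\,dt=\int_x\alpha'\in\Gamma .
\end{equation}

\emph{Step 2: removing $g_t$.} For large $L$, replace $H'_t$ on $\{r\geq L\}$ by $k'(t)r+\chi(r/L-1)g_t$. By \eqref{eq:ham}, $|\dot r|$ is bounded independently of $L$, so a $1$-periodic orbit that meets $\{r\geq L\}$ stays in $\{r\geq\rho+1\}$. The left side of \eqref{eq:period} is $K'+O(1/L)$. Since $\Gamma$ is discrete, there is no such orbit when $L$ is large.

\emph{Step 3: a constant slope.} For $r\geq2L$ the Hamiltonian is now $k'(t)r$. Replace it there by $K'r+\chi(r-2L)(k'(t)-K')r$. The flow preserves $r$ in this region, so the left side of \eqref{eq:period} equals $K'\notin\Gamma$. Again there is no orbit.

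Finally, cut the end at $r=2L+2$ and take $[2L+1,2L+2]\times Y$ as the collar.
\end{proof}

\section{Embedding in a closed symplectic manifold}\label{sec:embed}

We use Gromov's $h$-principle for isosymplectic embeddings \cite[Section 3.4.2]{Gromov}, \cite[Chapter 12]{EM}. Let $g:W\to X$ be an embedding between symplectic manifolds with $\dim X\geq\dim W+4$ and $g^*[\omega_X]=[\omega_W]$. Suppose that $dg$ is homotopic, through injective bundle maps, to a symplectic bundle map $\Phi$. Then $g$ is isotopic to a symplectic embedding whose differential is homotopic to $\Phi$ through symplectic bundle maps.

\begin{proposition}\label{prop:embed}
Let $(W,\omega)$ be a compact symplectic manifold with boundary. There are a closed ball $B\subset\C^l$ centred at the origin, a closed simply connected symplectic manifold $X$ of dimension $\dim W+2l$, and a symplectic embedding $W\times B\hookrightarrow X$.
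\end{proposition}

\begin{proof}
Let $\dim W=2n$, and enlarge $W$ slightly beyond its boundary. Choose a map $g_0$ to a complex Grassmannian $\mathrm{Gr}$, with K\"ahler form $\omega_0$, such that the tautological bundle $\mathcal S$ pulls back to $TW$. Write
\[[\omega]-g_0^*[\omega_0]=\sum_ic_ia_i,\]
with real numbers $c_i>0$ and integral classes $a_i$. Each $a_i$ is the pull-back of the hyperplane class by a map to a complex projective space. Let $Q$ be the product of $\mathrm{Gr}$ and these projective spaces, the latter with their Fubini--Study forms scaled by the $c_i$. We obtain a map $g:W\to Q$ with $g^*[\omega_Q]=[\omega]$ and $g^*\mathcal S\cong TW$.

Choose a complex vector bundle $\mathcal V$ on $Q$ such that $TQ\oplus\mathcal V\cong\mathcal S\oplus\C^l$, with $l\geq n+2$. The manifold $X=\mathbb P(\mathcal V\oplus\C)$ is closed and simply connected. Let $\tau$ be the coupling form of a unitary connection on $\mathcal V$, for the moment map that vanishes at the point $\mathbb P(\C)$ of the fibre. For small $\epsilon>0$ the form $\omega_X=\omega_Q+\epsilon\tau$ is symplectic \cite[Chapter 6]{MS}. It restricts to $\omega_Q$ on the section $Q=\mathbb P(\C)$, whose symplectic normal bundle is $\mathcal V$. Viewing $g$ as a map to $X$, we get
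\[g^*[\omega_X]=[\omega],\qquad g^*TX\cong TW\oplus\C^l .\]

Let $\Phi$ be the inclusion of the first summand. Since $\dim X>2\dim W$, we may perturb $g$ to an embedding. The space of injective linear maps $\R^{2n}\to\R^{2n+2l}$ is $(2l-1)$-connected, so $dg$ is homotopic to $\Phi$ through injective bundle maps. The $h$-principle gives a symplectic embedding of $W$ with trivial symplectic normal bundle. The symplectic neighbourhood theorem finishes the proof.
\end{proof}

\section{A local Floer complex}\label{sec:local}

Throughout this section, $W$ is a compact symplectic manifold with flat boundary, and the numbers $K_Y\notin\Gamma_Y$ and the prime $p$ are fixed. Let $W_0$ be the complement of the collars $(0,1]\times Y$. By Proposition \ref{prop:embed} we regard $N=W\times B$ as a subset of a closed manifold $X$. We write $w$ for the coordinate on $B$.

Choose a Morse function $f$ on $W$ which is linear with slopes $K_Y$. Choose a compatible almost complex structure $J_W$ which on each collar is invariant under translation in $r$, sends $\partial_r$ to $R$, and preserves $\ker\alpha_Y\subset TY$. Thus $dr\circ J_W=-\alpha_Y$. By a generic choice inside $W_0$, we arrange that $f$ is Morse--Smale for the associated metric \cite{SaZ}. Extend $J_W\oplus i$ to a compatible almost complex structure $J$ on $X$.

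For $a\in\{1,p^{-1},p^{-2},\dots\}$, let $\cH(a)$ be the convex set of Hamiltonians on $X$ whose restriction to $N$ has the form
\[G_t+a|w|^2,\qquad\text{with $G$ linear on $W$ of slopes } aK_Y .\]
Note that $aK_Y\notin\Gamma_Y$, because $\Gamma_Y$ is a group. If $H\in\cH(a)$ and $a<1$, then $H^{(p)}\in\cH(pa)$.

The flow of $H\in\cH(a)$ preserves $N$, and it rotates $w$ by the angle $2a\notin2\pi\Z$ in time one. So the $1$-periodic orbits that meet $N$ are exactly the orbits of $G$, placed in $W_0\times\{0\}$. We call them \emph{local}. They are non-degenerate for $H$ if and only if they are so for $G$. The usual generic perturbations can be made inside $W_0$ and in $X\setminus N$. Consequently, a non-degenerate $G$ extends to a non-degenerate element of $\cH(a)$, and $\cH(1/q)$ contains a Hamiltonian whose $q$-th iterate is non-degenerate, for any power $q$ of $p$.

\subsection{The Floer equation}

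A stable solution of \eqref{eq:floer} is called \emph{local} if its image lies in $N$. The computation for $r$ in the next lemma is that of \cite[Section 6]{BMO}.

\begin{lemma}\label{lem:isolate}
Consider any of the equations \eqref{eq:floer}, with all Hamiltonians taken from one class $\cH(a)$. Every local stable solution has its image in $W_0\times\{0\}$. Consequently, the local solutions form an open and closed subset of each compactified moduli space.
\end{lemma}

\begin{proof}
Let $u:S\to N$ be a component which is not a sphere bubble. It is asymptotic to local orbits, and the equation splits along the two factors of $N$.

Write locally $\gamma=d\tau$. The equation for the second component says that $e^{-2ia\tau}\,w\circ u$ is holomorphic. Hence $|w\circ u|^2$ is subharmonic. It tends to zero at the punctures, so it vanishes.

On a collar we have $X_H=aK_YR$. Applying $dr$ to \eqref{eq:floer} gives
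\[d(r\circ u)\circ j=-u^*\alpha_Y+aK_Y\gamma ,\]
where $j$ is the complex structure of $S$. The right side is closed, so $r\circ u$ is harmonic wherever $u$ lies over the collar. The asymptotic orbits avoid the collars. By the strong maximum principle, $u$ does not meet $\{r>0\}$.

The same equations hold on a sphere bubble, with $\gamma=0$. So $w$ is constant on the bubble, and so is $r$ if the bubble meets $\{r>0\}$. By induction along the bubble trees, every bubble lies in $W_0\times\{0\}$.

Images vary continuously, for the Hausdorff distance, under Gromov--Floer convergence. Having image in $N$ is therefore a closed condition. We have shown that it is equivalent to having image in the interior of $N$, which is an open condition.
\end{proof}

\subsection{The Floer complex}

\begin{proposition}\label{prop:local}
Statements \textup{(F1)--(F4)} remain true if only local orbits and local solutions are counted, provided that each equation uses Hamiltonians from a single class $\cH(a)$.
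\end{proposition}

\begin{proof}
Take the charts (C1) for the closed manifold $X$. Since $\cH(a)$ is convex, the continuation data and their homotopies can be chosen within it. In each chart keep only the open set of points whose underlying map has image in the interior of $N$. By Lemma \ref{lem:isolate}, the zeros of the section in this open set are exactly the local solutions, and they form a compact set.

A broken map has image in the interior of $N$ if and only if each of its pieces does, and then all the orbits at which it breaks are local. So the boundary faces of the restricted charts are, as in (C1), products of restricted charts. The condition on the image is unaffected by recapping and by the symmetries of the equivariant construction. Orientations and normal complex structures restrict to open sets. Hence (C2) applies to the restricted system, and it yields the complexes, chain maps and chain homotopies of (F1)--(F4). The deformation property in (F3) holds as before, because over a constant gradient line the local moduli spaces are those of (F1).

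It remains to check the assertions modulo $\fm$ in (F2) and (F4). They involve only solutions of zero energy, each of which has its image in a single orbit. So a moduli space of zero energy is either entirely local or has no local asymptotic orbit, and the same is true of its boundary faces. We perturb these spaces first, and use the same perturbations for $X$ and for the restricted system. Then, modulo $\fm$, each local map is a direct summand of the corresponding map for $X$. In (F4) the summand of the source is spanned by the tensors all of whose factors are local. A direct summand of an isomorphism is an isomorphism, and likewise for quasi-isomorphisms.
\end{proof}

Local cylinders preserve the free homotopy class of a loop in $W$. So the local complexes split according to these classes, and continuation maps and their homotopies respect the splitting. For non-degenerate $H\in\cH(a)$, let $C(H)$ be the summand of the local Floer complex generated by the orbits that are contractible in $W$.

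By (F2), the isomorphism type of $C(H)$ does not depend on the auxiliary choices. Moreover, a continuation map from $H$ to $H'\in\cH(a)$, followed by one from $H'$ to $H$, is chain homotopic to an isomorphism. Therefore the number
\[h(a):=h(C(H))\]
is the same for all non-degenerate $H\in\cH(a)$.

\begin{proposition}[Local Smith inequality]\label{prop:smith}
Let $H\in\cH(a)$ with $a<1$, and suppose that $H^{(p)}$ is non-degenerate. Then for every $E>0$,
\[\mu_E(C(H))\leq\mu_{pE}(C(H^{(p)})).\]
\end{proposition}

\begin{proof}
Let $D$ be the whole local Floer complex of $H$, and let $\widehat D$ be the whole local equivariant complex of $H^{(p)}$. Let $\widehat C\subset\widehat D$ be the summand of the contractible class. By (F4) and Lemma \ref{lem:alg}(2), the map $P:\widehat T(D)\to\widehat D$ is a quasi-isomorphism.

The complex $\widehat T(C(H))$ is a direct summand of $\widehat T(D)$. The map $P$ sends it into $\widehat C$, because a pair of pants in $W$ with contractible inputs has a contractible output. So the homology of $\widehat T(C(H))$ is identified with a direct summand of $H(\widehat D)$ that is contained in $H(\widehat C)$. It is therefore a direct summand of $H(\widehat C)$. By (F3), $\widehat C$ is a deformation of two copies of $C(H^{(p)})$. Parts (5), (1) and (4) of Lemma \ref{lem:alg} now give
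\[2\mu_E(C(H))=\mu_{pE}\big(\widehat T(C(H))\big)\leq\mu_{pE}(\widehat C)\leq2\mu_{pE}(C(H^{(p)})).\qedhere\]
\end{proof}

\subsection{Small Hamiltonians}

Extend $f+|w|^2$ to a Morse function $F$ on $X$. Then $aF\in\cH(a)$. The next lemma is an adaptation of a classical argument \cite{SaZ,HS}. What matters for us is that $\hbar$ does not depend on $a$.

\begin{lemma}\label{lem:small}
There are $\hbar>0$ and $a_0>0$ such that for all $a\leq a_0$ the Hamiltonian $aF$ is non-degenerate and
\[\mu_\hbar(C(aF))\geq\dim H_*(W,\partial_-W;\F_p).\]
\end{lemma}

\begin{proof}
For small $a$, the $1$-periodic orbits of $aF$ are the critical points of $F$ \cite{Yorke}, and they are non-degenerate. We take $\hbar$ smaller than the area of every non-constant $J$-holomorphic sphere, so that solutions of energy less than $\hbar$ have no bubbles. Below, $c$ denotes constants that depend only on $X$, $J$ and $F$.

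Fix a small $\eta>0$. If $\hbar$ and $a_0$ are small enough, every Floer cylinder $u$ of $aF$ with energy less than $\hbar$ satisfies $|du|\leq\eta$. Otherwise there would be a sequence of cylinders, with $a$ and the energy tending to zero, and with $|du|>\eta$ at some point. No bubbling is possible, so after translation a subsequence would converge to a non-constant $J$-holomorphic cylinder of zero energy.

We claim that such a $u$ is independent of $t$. Let $\nabla$ be a Hermitian connection, and put $\zeta=\partial_tu$, which decays exponentially at both ends. Differentiating the equation $\partial_su+J(\partial_tu-aX_F)=0$ in $t$ gives
\[|\nabla_s\zeta+J\nabla_t\zeta|\leq c(\eta+a)|\zeta| .\]
Integration by parts produces a curvature term bounded by $c\eta^2|\zeta|^2$, so that in $L^2$
\[\|\nabla_t\zeta\|^2\leq\|\nabla_s\zeta+J\nabla_t\zeta\|^2+c\eta^2\|\zeta\|^2\leq c(\eta+a)^2\|\zeta\|^2 .\]
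Each loop $u(s,\cdot)$ lies in a small coordinate ball, in which its velocity has mean zero. The Poincar\'e inequality gives $\|\zeta\|\leq c\|\nabla_t\zeta\|+c\eta\|\zeta\|$. For small $\eta$ and $a$ the two inequalities force $\zeta=0$.

The local stable solutions of energy less than $\hbar$ are thus the broken gradient lines of $af$ in $W_0\times\{0\}$. For small $a$, all these lines do have energy less than $\hbar$. They are also regular. Indeed, in a unitary trivialization the linearized operator is $\partial_s+i\partial_t+A(s)$ with $|A|\leq ca$. It is invertible on the sections with mean zero in $t$. On the sections independent of $t$ it is the linearized gradient operator, which is onto because $f$ is Morse--Smale.

By (C2), the differential of $C(aF)$ is $d_0+T^\hbar d_1$, where $d_0$ counts gradient lines with their usual signs and with the weights $T^{a|f(x)-f(y)|}$. Rescaling the generators over $\Lambda$ turns $d_0$ into the Morse differential of $f$, or its transpose. The gradient of $f$ points inwards along $\partial_-W$ and outwards along $\partial_+W$, so the Morse complex computes $H_*(W,\partial_-W;\F_p)$. Hence $\rk C(aF)-2\rk d_0=\dim H_*(W,\partial_-W;\F_p)$, and Lemma \ref{lem:alg}(3) applies.
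\end{proof}

\section{The Arnold conjecture}\label{sec:arnold}

\subsection{Manifolds with flat boundary}

\begin{theorem}\label{thm:flat}
Let $W$ be a compact symplectic manifold with flat boundary, and let $G$ be a non-degenerate linear Hamiltonian on $W$. For every field $\F$, the number of contractible $1$-periodic orbits of $G$ is at least $\dim H_*(W,\partial_-W;\F)$.
\end{theorem}

\begin{proof}
By the universal coefficient theorem it suffices to treat $\F=\F_p$. We use the notation of Section \ref{sec:local}, with $K_Y$ the slopes of $G$. Put $b=\dim H_*(W,\partial_-W;\F_p)$, and choose a power $q$ of $p$ with $1/q\leq a_0$.

For each $j$, the Hamiltonian $F/q$ is the $p^j$-th iterate of $F/(p^jq)$, and all the intermediate iterates are non-degenerate. Applying Proposition \ref{prop:smith} $j$ times, and then Lemma \ref{lem:small}, we obtain
\[\mu_{p^j\hbar}\big(C(F/q)\big)\geq\mu_\hbar\big(C(F/(p^jq))\big)\geq b .\]
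The complex on the left does not depend on $j$. Letting $j\to\infty$ gives $h(1/q)\geq b$.

Next, choose $H'\in\cH(1/q)$ whose $q$-th iterate is non-degenerate. Its $p^i$-th iterates for $p^i\leq q$ are then non-degenerate too. Applying Proposition \ref{prop:smith} to them and letting $E\to\infty$, we get
\[h(1)\geq h(1/p)\geq\dots\geq h(1/q)\geq b .\]

Finally, extend $G+|w|^2$ to a non-degenerate Hamiltonian $H\in\cH(1)$. The complex $C(H)$ is freely generated by the contractible $1$-periodic orbits of $G$, and its rank is at least $h(1)$.
\end{proof}

\subsection{The $b^m$-symplectic case}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first two assertions are in Proposition \ref{prop:onZ}. For each $v$, Proposition \ref{prop:reduction} gives $W$ and $G$ such that $(W,\partial_-W)$ is diffeomorphic to $(W_v,\partial_-W_v)$. The contractible $1$-periodic orbits of $G$ are orbits of $H$, and they are contractible in $W_v$. Theorem \ref{thm:flat} gives the bound.
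\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) The inequality is immediate from Theorem \ref{thmA}. Let $W$ be a surface of genus $g$ with $d$ boundary circles. If $A$ is neither empty nor all of $\partial W$, then $H_*(W,A)$ is concentrated in degree one and has dimension $2g+d-2$. Otherwise its dimension is $2g+d$ for $d\geq1$, and $2g+2$ for $d=0$. In every case the minimum is $2g+|d-2|$.

(2) Number the vertices so that every edge points to a later vertex. Let $M_j\subset M$ be the union of the first $j$ pieces. The piece $W_{v_j}$ meets $M_{j-1}$ exactly in $\partial_-W_{v_j}$, so $H_*(M_j,M_{j-1})\cong H_*(W_{v_j},\partial_-W_{v_j})$. The exact sequences of these pairs give
\[\dim H_*(M)\leq\sum_v\dim H_*(W_v,\partial_-W_v).\]
An acyclic graph has no directed cycle. A unimodular Hamiltonian has singular part $k(t)\phi^{1-m}$ along all of $Z$, for one function $k$ and one global defining function $\phi$. Its slopes have one sign on $\{\phi>0\}$ and the other on $\{\phi<0\}$. So every vertex is a source or a sink, and again there is no directed cycle.

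(3) By excision, $H_*(M\setminus Z_+,Z_-)\cong\bigoplus_vH_*(W_v,\partial_-W_v)$. The second inequality follows from the filtration $Z_-\subset M\setminus Z_+\subset M$ and the isomorphism $H_*(M,M\setminus Z_+)\cong H_{*-1}(Z_+)$.
\end{proof}

\begin{remark}
The hypothesis in Theorem \ref{thmB}(2) cannot be dropped. On the torus with the form $\sin^{-2}\theta_1\,d\theta_1\wedge d\theta_2$, a small non-zero multiple of $\cot\theta_1$ has no $1$-periodic orbit, as observed in \cite{BMO}. Here both pieces are annuli whose two slopes have opposite signs, and the bound of Theorem \ref{thmA} is zero.
\end{remark}

\section{Conclusions and open questions}\label{sec:final}

Theorem \ref{thmA} settles the non-degenerate Arnold conjecture with field coefficients for $b^m$-symplectic manifolds. On closed symplectic manifolds there is a finer bound, which combines the torsion at different primes \cite{BX1}. We do not obtain its analogue, because the Smith inequality treats one prime at a time.

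\begin{openquestion}
Does Theorem \ref{thmA} have an integral refinement, in terms of the invariant factors of $H_*(W_v,\partial_-W_v;\Z)$, which is valid for all slopes?
\end{openquestion}

For large slopes we have only bounded the rank of the local Floer homology from below. Its exact value would give a better bound for Hamiltonians of prescribed slope.

\begin{openquestion}
Can this rank be computed from the topology of $W_v$ and the monodromy of its boundary?
\end{openquestion}

\appendix

\section{The bound in Theorem \ref{thmA} is optimal}

\begin{proof}[Proof of Theorem \ref{thmC}]
Identify $W_v$ with the compact domain obtained by removing the regions $\{r>r_1\}$ from its ends, for some large $r_1$. We may assume that the given Morse function takes values in $[-1,1]$, equals $\pm1$ on $\partial_\pm W_v$, and depends only on $r$ near the boundary. Extend it over each end as a function of $r$ without critical points, equal to $\pm r$ for large $r$.

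By the condition on the signs, these functions fit together to a function $f$ on $M\setminus Z$ which near each component of $Z$ is a constant multiple of $\log|z|$ or of $z^{1-m}$. So $f$ is a $b^m$-Hamiltonian, and its slopes have the given signs.

The vector field $X_f$ is smooth on the closed manifold $M$, and along $Z$ it equals $\pm R$. Its zeros are therefore the $\sum_vc_v$ critical points. The periods of the non-constant orbits of a smooth vector field on a closed manifold are bounded away from zero \cite{Yorke}. So for small $\epsilon>0$ the only $1$-periodic orbits of $\epsilon f$ are these zeros. They are non-degenerate, because the eigenvalues of the linearization of $\epsilon X_f$ are non-zero and small.
\end{proof}

Perfect Morse functions exist for all surfaces and all choices of signs. Here is a sharp example in dimension four in which $m$ is odd and the mapping torus is not trivial.

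\begin{example}
Let $W\to D^2$ be a symplectic Lefschetz fibration with closed fibres of genus $g\geq1$ and a single vanishing cycle, which is non-separating. Its boundary is the mapping torus of a Dehn twist, and it is cosymplectic. The double $M$ of $W$ is $b^m$-symplectic for every odd $m$, with $Z=\partial W$ (compare \cite{Cav,FMM}).

The manifold $W$ is obtained from $\Sigma_g\times D^2$ by attaching a $2$-handle that cancels a $1$-handle. So it has a perfect Morse function with $1+(2g-1)+1$ critical points, and by duality so does $(W,\partial W)$. By Theorems \ref{thmA} and \ref{thmC}, the least number of $1$-periodic orbits of a non-degenerate $b^m$-Hamiltonian on $M$ is exactly $4g+2$.
\end{example}

\section{A lemma in homological algebra}\label{app:alg}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
Write $\cO=\cO_\Bbbk$.

(1) The limit is clear. We have $H(C)\cong\cO^{h(C)}\oplus\bigoplus_i\cO/T^{\ell_i}$. Every finitely presented $\cO$-module has such a decomposition, and the free rank and the non-zero $\ell_i$ are unique. So $\mu_E$ is a non-negative invariant of the homology, additive under direct sums.

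(2) Consider the normal form of the mapping cone. It is acyclic, over $\cO$ or modulo $\fm$, exactly when $h=0$ and all the $\ell_i$ vanish.

For the next two parts, let $\val_j(d)$ be the least valuation of a $j\times j$ minor of $d$, with $\val_0(d)=0$. It is the sum of the $j$ smallest $\ell_i$, and it is infinite for $j>\rk d$. Hence
\begin{equation}\label{eq:minors}
\mu_E(C)=\rk C-\frac2E\,\max_{j\geq0}\big(jE-\val_j(d)\big).
\end{equation}

(3) Expand a $j\times j$ minor of $d_0+T^Ed_1$ by multilinearity in the columns. The terms with more than $\rk d_0$ columns from $d_0$ vanish. So $\val_j(d)\geq(j-\rk d_0)E$, and \eqref{eq:minors} gives the claim.

(4) Let $\widehat d$, $d_{C_1}$ and $d_{C_2}$ be the three differentials. The product of a minor of $d_{C_1}$ and a minor of $d_{C_2}$ is, up to sign, the reduction modulo $U$ of a minor of $\widehat d$. Reduction modulo $U$ does not lower the valuation. So
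\[\val_{i+j}(\widehat d)\leq\val_i(d_{C_1})+\val_j(d_{C_2}),\]
and \eqref{eq:minors} gives the claim.

(5) Write $C=\bigoplus_iC_i$ in normal form. As a complex with an action of $\Z/p$, the power $C^{\otimes p}$ is the sum of the $C_i^{\otimes p}$ and of complexes induced from the trivial group. The latter contribute contractible summands to $\widehat T(C)$. So we may assume that $C$ has rank one or two.

If $C$ has rank one, then $\widehat T(C)$ has rank two and zero differential, as required.

Suppose that $C$ is $x\mapsto T^\ell y$. Filter $\widehat T(C)$ by the number $i$ of factors equal to $y$. For $0<i<p$ the group acts freely on the corresponding monomials, so the graded piece is contractible, by a contraction defined over $\K$. Cancelling these pieces leaves a complex with basis $x^{\otimes p}$, $x^{\otimes p}\theta$, $y^{\otimes p}$, $y^{\otimes p}\theta$. The part of the differential that raises $i$ by one carries the factor $T^\ell$. So the remaining differential maps the first two generators to the last two by a matrix $T^{p\ell}A$, where $A$ has entries in $\K$ and does not depend on $\ell$.

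For $\ell=0$ the complex $C^{\otimes p}$ is acyclic. Then $\widehat T(C)$ is acyclic too, by (4), since it is a deformation of two copies of $C^{\otimes p}$. Hence $A$ is invertible. In general, therefore, $\widehat T(C)$ has homology $(\cO_\K/T^{p\ell})^2$, and $\mu_{pE}(\widehat T(C))=4\min(\ell/E,1)=2\mu_E(C)$.
\end{proof}

\end{document}
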